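\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Soluble groups with finitely generated centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lennox asked whether a soluble group is polycyclic if all its finitely generated subgroups have finitely generated centralizers. We show that the answer is yes for every soluble group which is nilpotent-by-(locally polycyclic)-by-(finite Hirsch length). This includes all soluble groups of finite Hirsch length and all soluble groups of derived length three. The proof uses centralizers to topologize a minimal counterexample, and replaces the Noetherian property of group rings by a chain condition valid in every soluble topological group. Finally we consider centralizers of single elements and prove Lennox's conjecture on abelian-by-polycyclic groups.
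\end{abstract}

\section{Introduction}

The subject of this paper is the effect of finiteness conditions on centralizers in a soluble group. Such conditions arise naturally in Bredon cohomology. Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN} approached the conjecture of Juan-Pineda and Leary \cite{JPL} on classifying spaces for virtually cyclic subgroups by showing that a soluble group whose centralizers are of type $\FP_\infty$ is polycyclic. Groves and Wilson \cite{GW} later settled the soluble case of that conjecture by another route, which left open the underlying problems on centralizers. These go back to Lennox; see \cite{Lennox} and the account in \cite[Section 1]{KMN}.

We say that a group $G$ has \emph{property} (C) if $C_G(S)$ is finitely generated for every finite subset $S$ of $G$. Taking $S=\{1\}$ shows that $G$ is then finitely generated.

\begin{question}[Lennox]\label{question}
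Is every soluble group with property \textup{(C)} polycyclic?
\end{question}

\begin{conjecture}[Lennox]\label{conj}
Let $A$ be an abelian normal subgroup of $G$ with $G/A$ polycyclic. If $C_G(a)$ is finitely generated for every $a\in A$, then $G$ is polycyclic.
\end{conjecture}

\noindent Lennox \cite{Lennox} answered the question for nilpotent-by-polycyclic groups and proved the conjecture when $G/A$ is nilpotent. In \cite[Theorem 3.7]{KMN} the conjecture is proved for groups of type $\FP_3$. We know of no later progress. All these results concern groups built from Noetherian modules over polycyclic groups. Already in derived length three such modules are no longer available, and there is no evident reason for property (C) to pass to quotients. Our main result goes beyond this range.

\medskip\noindent{\bf Theorem \ref{main}.} {\sl Let $G$ be a soluble group with normal subgroups $F\leq R$ such that $F$ is nilpotent, $R/F$ is locally polycyclic and $G/R$ has finite Hirsch length. If $G$ has property \textup{(C)}, then $G$ is polycyclic.}

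\medskip\noindent There is no restriction on derived length or on torsion. For groups of finite Hirsch length the theorem becomes false if ``soluble'' is weakened to ``elementary amenable'', see Remark \ref{houghton}. We also prove Conjecture \ref{conj} in full.

\medskip\noindent{\bf Theorem \ref{mainAP}.} {\sl Let $A$ be an abelian normal subgroup of $G$ with $G/A$ polycyclic-by-finite. If $C_G(a)$ is finitely generated for every $a\in A$, then $G$ is polycyclic-by-finite.}

\medskip\noindent The analogous statement for nilpotent-by-abelian groups, Theorem \ref{mainNA}, removes all the $\FP_2$ hypotheses from \cite[Theorem 3.3, Corollary 3.4]{KMN} and covers soluble linear groups.

To prove Theorem \ref{main} we take the centralizers of the finite subsets of a normal subgroup as neighbourhoods of the identity. Hjorth and Solecki \cite{HS} showed that soluble Polish groups have complete left-invariant metrics, and Malicki \cite{Malicki} expressed this property, for permutation groups, as the well-foundedness of a tree of orbits. In Section 2 we prove the elementary case of their results that we need and turn it into a chain condition on modules. Section 3 deals with the lifting of fixed points. In Section 4 these tools are used to climb a normal series of a minimal counterexample. Section 5 is independent and contains the module theory for Conjecture \ref{conj}.

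We do not answer Question \ref{question} for all soluble groups. The one step of the proof which needs the hypothesis of Theorem \ref{main} is identified in Remark \ref{gap}.

\section{Chains of open subgroups}

\noindent Groups act on the right, $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. We write $G'$ and $G^{(j)}$ for the terms of the derived series and $I(G)$ for the augmentation ideal of $\Z G$. The rank of an abelian group is its torsion-free rank. The Hirsch length $h(G)$ of a soluble group is the sum of the ranks of its derived factors; for a locally polycyclic group it is the supremum of the Hirsch lengths of the finitely generated subgroups. The following standard facts can be found in \cite{LR,Segal}.

\begin{itemize}
\item[(F1)] A polycyclic group is finitely presented, is a product of finitely many cyclic subgroups, and has a Noetherian integral group ring. So if $G$ is finitely generated and $G/D$ is polycyclic, then $D/D'$ is a Noetherian $\Z[G/D]$-module.
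\item[(F2)] A soluble group of automorphisms of a polycyclic group is polycyclic. The Hirsch length of a soluble subgroup of $\mathrm{GL}_r(\Z)$ is bounded in terms of $r$.
\item[(F3)] The lower central factors of a group are equivariant images of the tensor powers of its abelianization.
\item[(F4)] If $Y_1\leq Y$ are soluble locally polycyclic groups of the same finite Hirsch length, then $J\cap Y_1$ has finite index in $J$ for every finitely generated $J\leq Y$.
\end{itemize}

A \emph{base} of a group $G$ is a chain of subgroups $W_1\geq W_2\geq\cdots$ such that every conjugate of every $W_n$ contains some $W_m$. A subgroup is \emph{open} if it contains some $W_n$. Conjugates and finite intersections of open subgroups are open. The first lemma is a form of the theorem of Hjorth and Solecki mentioned above.

\begin{lemma}\label{cli}
Let $G$ be a soluble group with a base $(W_n)$, acting on a set $\Omega$ with open stabilizers. If $y_{n+1}\in y_nW_n$ for all $n$, then the sequence $(y_n)$ in $\Omega$ is eventually constant.
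\end{lemma}

\begin{proof}
We use induction on the derived length. Let $L$ be the last non-trivial term of the derived series. The inductive hypothesis for $G/L$ acting on $\Omega/L$ shows that for large $n$ the points $y_n$ lie in a single orbit $yL$. The stabilizer $V$ of $y$ preserves $yL$ and contains $W_n$ for large $n$. As $L$ is abelian, $V\cap L$ acts trivially on $yL$. Now apply the inductive hypothesis to $V/(V\cap L)$ acting on $yL$.
\end{proof}

\noindent Suppose that $G$ has a base and acts by automorphisms on a locally polycyclic group $Y$. We call $y\in Y$ \emph{small} if $\gen{y^U}$ is finitely generated for some open subgroup $U$. Elements with open centralizer are small.

\begin{prop}\label{chain}
Let $G$ be a soluble group with a base $(W_n)$, acting on a locally polycyclic group $Y$ all of whose elements are small. Let $X_1\geq X_2\geq\cdots$ be subgroups of $Y$ such that $X_n=\gen{\Phi_n^{W_n}}$ for a finite set $\Phi_n$. Then $X_n$ is finitely generated for large $n$. The same holds for rational vector spaces, with spans in place of generated subgroups.
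\end{prop}

\begin{proof}
For $y\in\Phi_1$ choose an open subgroup $U_y$ with $\gen{y^{U_y}}$ finitely generated. We construct finite sets $\Psi_n\subseteq\Phi_1\times G$ such that
\[
X_n\leq\gen{\,y^{gw} : (y,g)\in\Psi_n,\ w\in W_n\,}.
\]
Put $\Psi_1=\Phi_1\times\{1\}$. Given $\Psi_n$, finitely many of the displayed elements $y^{gw}$ generate a subgroup containing $\Phi_{n+1}$. Let $\Psi_{n+1}$ consist of the corresponding pairs $(y,gw)$, and declare $(y,gw)$ to be a child of $(y,g)$.

Call $(y,g)\in\Psi_n$ settled if $W_n$ fixes the coset $U_yg$. Children of settled pairs are settled. If every $\Psi_n$ contained an unsettled pair, K\"onig's lemma would give unsettled pairs $(y,g_n)\in\Psi_n$ with $g_{n+1}\in g_nW_n$ for all $n$. By Lemma \ref{cli} the sequence of cosets $U_yg_n$ would be eventually constant. Its final value has an open stabilizer, a contradiction.

So for some $n$ all pairs in $\Psi_n$ are settled. Then $X_n$ lies in the join of the finitely many groups $\gen{y^{U_y}}^g$ with $(y,g)\in\Psi_n$, and this join is polycyclic. The proof for vector spaces is identical.
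\end{proof}

\begin{cor}\label{extension}
Let $G$ be a soluble group with a base $(W_n)$ of finitely generated subgroups, acting on a locally polycyclic group $Y$. Let $Z$ be a $G$-invariant normal subgroup of $Y$ consisting of small elements. If $yZ$ is small in $Y/Z$, then $y$ is small in $Y$.
\end{cor}

\begin{proof}
Put $Y_n=\gen{y^{W_n}}$ and $X_n=Y_n\cap Z$. For large $n$ the group $Y_n/X_n$ is finitely generated. By Proposition \ref{chain} it suffices to show that $X_n$ is then generated by the $W_n$-conjugates of a finite set.

Choose a finitely generated subgroup $P$ containing $y$ with $Y_n=PX_n$. Let $\Sigma$ be a finite symmetric generating set of $W_n$, and put
\[
P_1=\gen{P,\,P^\sigma:\sigma\in\Sigma},\qquad \Xi=P_1\cap Z,\qquad X=\gen{\Xi^{W_n}}\leq X_n.
\]
Then $\Xi$ is finitely generated and normalized by $P$, and $P_1=P\Xi$. Induction on word length gives $P^w\subseteq PX$, and hence $P\subseteq P^wX$, for all $w\in W_n$. As $P^w$ normalizes $\Xi^w$, it follows that $(\Xi^w)^p\leq X$ for all $p\in P$. So $P$ normalizes $X$, and $PX$ is a $W_n$-invariant subgroup containing $y$. Thus $Y_n=PX$ and $X_n=(P\cap Z)X=X$.
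\end{proof}

\section{Fixed points}

\noindent In this section $E$ is a finitely generated abelian group. An action on a group $D$ is \emph{locally finite} if every finite subset of $D$ lies in an invariant subgroup which is finitely generated as a group.

\begin{lemma}\label{H1}
Let $E$ act locally finitely on an abelian group $L$.
\begin{enumerate}
\item If $L^E$ has finite rank, then so does $H^1(E,L)$.
\item If $L^E$ is finitely generated, and $L$ is either torsion or torsion-free of finite rank, then $H^1(E,L)$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Inflation is injective on $H^1$, so we may take $E=\Z^k$, with basis $e_1,\dots,e_k$. Cohomology is then computed by the Koszul complex on the elements $t_i=e_i-1$. Write $I=I(E)$.

(1) We have $L\otimes\Q=V_0\oplus V_1$, where $V_0$ consists of the elements killed by a power of $I$. The summand $V_1$ is a union of finite dimensional modules without trivial composition factors, so it has no cohomology. The dual $M$ of $V_0$ is a linearly compact $\Q[[t_1,\dots,t_k]]$-module with $M/MI$ finite dimensional. By Nakayama's lemma $M$ is finitely generated, so its Koszul homology is finite dimensional.

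(2) If $L$ is torsion it decomposes in the same way as $L_0\oplus L_1$, and $L_1$ has no cohomology. As $L^E$ is finite, $L_0$ has finitely many non-zero primary components. The Pontryagin dual $M$ of the $p$-component is a finitely generated $\Z_p[[t_1,\dots,t_k]]$-module with $M/MI$ finite. Its Koszul homology is finitely generated and supported within the support of $M/MI$, hence is finite.

If $L$ is torsion-free of finite rank, put $L_0=L\cap V_0$. The successive annihilators of the powers of $I$ form a finite series of $L_0$, in which each factor embeds in a sum of $k$ copies of the preceding one. So $L_0$ is finitely generated. The module $L/L_0$ embeds in $V_1$, so it is killed by an element of $\Z E$ of non-zero augmentation. Thus $H^1(E,L/L_0)$ is a section of finite exponent of a torsion-free abelian group of finite rank, and is finite.
\end{proof}

\begin{lemma}\label{lifting}
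Let $E$ act locally finitely on a soluble locally polycyclic group $D$, and let $D_0$ be an invariant normal subgroup.
\begin{enumerate}
\item If $C_D(E)$ has finite Hirsch length, then so does $C_{D/D_0}(E)$.
\item If $D$ has finite Hirsch length and $C_D(E)$ is polycyclic, then $C_{D/D_0}(E)$ is polycyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction along a characteristic series we may assume that $D_0=L$ is abelian, and either torsion or torsion-free. The group $C=C_{D/L}(E)$ acts on $L$, commuting with $E$. Sending $cL$ to the class of $e\mapsto[c,e]$ defines a derivation
\[
\partial\colon C\longrightarrow H^1(E,L)
\]
which vanishes precisely on $C_D(E)L/L$. In other words $C$ acts affinely on $H^1(E,L)$, and the stabilizer of $0$ is the image of $C_D(E)$. Part (2) now follows from Lemma \ref{H1}(2) and (F2).

For (1), the rank $r$ of $H^1(E,L)$ is finite by Lemma \ref{H1}(1). A finitely generated subgroup $P$ of $C$ is the image of a finitely generated $E$-invariant subgroup $\widetilde P$ of $D$. So $P$ acts affinely on the image of $H^1(E,\widetilde P\cap L)$, which is finitely generated of rank at most $r$. By (F2), $h(P)$ is at most $h(C_D(E))$ plus a constant depending only on $r$.
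\end{proof}

\section{Soluble groups}

\noindent A \emph{big centralizer} of $G$ is a non-polycyclic subgroup of the form $C_G(S)$ with $S$ finite. If $G$ has property (C), then so does every big centralizer $V$, and the big centralizers of $V$ are big centralizers of $G$.

We call $G$ \emph{critical} if it is a non-polycyclic soluble group with property (C) and satisfies the following condition:
\begin{itemize}
\item[($*$)] if $V$ is a big centralizer and $V_1$ is a normal subgroup of $V$ with $V/V_1$ polycyclic, then $C_G(V_1)$ is polycyclic.
\end{itemize}
Big centralizers of critical groups are critical.

\begin{lemma}\label{critical}
A subgroup closed class of soluble groups which contains a non-polycyclic group with property \textup{(C)} contains a critical group.
\end{lemma}

\begin{proof}
Consider pairs $(G,K)$, where $G$ is a non-polycyclic group in the class with property (C), and $K$ is a normal subgroup with $G/K$ polycyclic. Choose one with the derived length of $K$ minimal and, subject to this, with $h(G/K)$ minimal. For every big centralizer $V$, minimality shows that $V/(V\cap K')$ is not polycyclic and that $VK$ has finite index in $G$.

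The elements of $K/K'$ with finite $G$-orbit form a submodule $M_0$, which is finitely generated as a group by (F1). If $g\in K$ and $C_G(g)$ is not polycyclic, then $C_G(g)K$ has finite index, so $gK'\in M_0$. Let $V$ and $V_1$ be as in ($*$). The image of $V_1\cap K$ in $K/K'$ is not finitely generated, for otherwise $V/(V\cap K')$ would be polycyclic. So $V_1\cap K$ contains an element $g$ with $gK'\notin M_0$, and $C_G(V_1)\leq C_G(g)$ is polycyclic.
\end{proof}

\noindent A subgroup $N$ of a critical group $G$ is \emph{admissible in $G$} if $C_G(T)$ is non-polycyclic for every finite subset $T$ of $N$. An admissible subgroup is locally polycyclic, since $T\subseteq C_G(C_G(T))$ and the latter group is polycyclic by ($*$). Our aim is to enlarge an admissible normal subgroup, at the price of passing to a big centralizer.

For the rest of this section $G$ is critical, $N\leq B$ are normal subgroups of $G$ with $B/N$ abelian, and $N$ is admissible in $G$. We write $N$ as an ascending union of finite sets $T_n$ and put
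\[
W_n=C_G(T_n),\qquad B_n=B\cap W_n .
\]
Then $(W_n)$ is a base of $G$ consisting of big centralizers, and every element of $N$ has an open centralizer. We first give two conditions under which $B_mN$ is locally polycyclic.

\begin{lemma}\label{finiterank}
If $B_nN/N$ has finite rank for some $n$, then $B_mN$ is locally polycyclic for large $m$.
\end{lemma}

\begin{proof}
Take $m$ so large that the rank of $B_nN/N$ is finite and constant for $n\geq m$, and put $B^*=B_mN$. Every element of $B^*$ has a positive power in $B_nN$, for each $n$. We show by induction on $j$ that $B^*/N^{(j)}$ is locally polycyclic. This is clear for $j=0$. Assume it for $j$, and put $L=N^{(j)}/N^{(j+1)}$.

Let $x\in L$ and $b\in B^*$. Choose $n$ such that $W_n$ fixes $x$, and write $b^k=cy$ with $k>0$, $c\in B_n$ and $y\in N$. Modulo $N^{(j)}$ we have $\gen{c,y}=\gen c P$, where $P=\gen{y^{\gen c}}$ is a finitely generated subgroup of $N/N^{(j)}$. Since $c$ fixes $x$, the orbit of $x$ under $\gen{c,y}$ is its orbit under $P$. This orbit generates a finitely generated group, because $N$ is locally polycyclic. Hence $\gen b$ acts locally finitely on $L$. By (F1) so does every finitely generated subgroup of $B^*/N^{(j)}$, and, by (F1) again, $B^*/N^{(j+1)}$ is locally polycyclic.
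\end{proof}

\begin{lemma}\label{core}
Let $F\leq N$ be a normal subgroup of $G$ with $B/F$ locally polycyclic. If $V$ is an open subgroup containing $F$ and $J\leq B$ is finitely generated, then $\bigcap_{u\in J}V^u$ is open.
\end{lemma}

\begin{proof}
We use only that the $W_n$ are finitely generated and that elements of $N$ have open centralizers. Both properties pass to quotients, so we may assume $F=1$. By (F1) it suffices to treat $J=\gen b$. Put
\[
\widetilde W_n=\gen{\,W_n^{b^k}:k\in\Z\,}.
\]
For $w\in W_n$ the elements $[w,b^k]$ lie in the polycyclic group $\gen{b,b^w}$. Hence $\widetilde W_n$ is finitely generated. We prove by induction on $j$ that, for every open $V$, we have $\widetilde W_n\leq VN^{(j)}$ for large $n$. When $N^{(j)}=1$ this gives the lemma.

For $j=0$ take $W_n\leq V\cap V^{b^{-1}}$. If $w\in W_n$, then $c=[w,b]$ lies in $V\cap B$, and $w^{b^k}\equiv wc^k$ modulo $N$. So $\widetilde W_n\leq VN$.

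Assume the claim for $j$. We may suppose that $N^{(j+1)}=1$, so that $L=N^{(j)}$ is abelian. The group $A=L/(L\cap V)$ is a module for $VL$, and
\[
\delta\colon VL\longrightarrow A,\qquad \delta(v\ell)=\ell(L\cap V)\quad(v\in V,\ \ell\in L),
\]
is a derivation which vanishes precisely on $V$. By the inductive hypothesis the groups $\widetilde W_nL$, for large $n$, form a base of $VL$, and every element of $A$ is fixed by one of them. The subgroups $X_n=\gen{\delta(\widetilde W_n)}$ form a descending chain, and $X_n$ is generated as a $\widetilde W_n$-module by the values of $\delta$ on a finite generating set. By Proposition \ref{chain} some $X_n$ is finitely generated. It is therefore centralized by $\widetilde W_m$ for some $m\geq n$.

Now the maps $\delta_k\colon w\mapsto\delta(w^{b^k})$ belong to the finitely generated group $\Hom(\widetilde W_m,X_n)$. So all of them are integral combinations of those with $|k|\leq s$, for some $s$. For large $l$ we have $W_l^{b^k}\leq V$ whenever $|k|\leq s$. Then every $\delta_k$ vanishes on $W_l$, that is, $\widetilde W_l\leq V$.
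\end{proof}

\noindent We say that $U$ acts \emph{nilpotently} on a nilpotent group $\Delta$ if a power of $I(U)$ kills $\Delta/\Delta'$. By (F3) this holds if and only if $U$ acts trivially on the factors of a finite invariant normal series. The property thus passes to invariant subgroups, quotients and extensions.

\begin{prop}\label{locpoly}
Let $F\leq N$ be a nilpotent normal subgroup of $G$ with $B/F$ locally polycyclic. Then $B$ is locally polycyclic.
\end{prop}

\begin{proof}
For a finitely generated subgroup $J\leq B$ put $D=J\cap F$. Let $F^D$ be the nilpotent group of all maps $D\to F$, on which $G$ acts by conjugating values, and let $\iota\in F^D$ be the inclusion map. Write $F_i$ for the terms of the lower central series of $F$. We prove the following by induction on $i$, the case $i=1$ being trivial.
\begin{itemize}
\item[$(\mathrm U_i)$] For every $J$, some $W_n$ acts nilpotently on the image of $\gen{\iota^{W_n}}$ in $(F/F_i)^D$.
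\end{itemize}
Assume $(\mathrm U_i)$. We compute in $F/F_{i+1}$, keeping the same notation, so that $A=F_i$ is central in $F$.

We first claim that, for every $J$, the whole of $D\cap A$ is killed by a single power of some $I(W_n)$. Take $U=W_n$ as in $(\mathrm U_i)$ and put $\Delta=\gen{D^U}$. For $d\in D$, evaluation at $d$ maps $\gen{\iota^U}$ onto $\gen{d^U}$. Hence a power of $I(U)$ kills $\Delta/\Delta'(\Delta\cap A)$. As $\Delta\cap A$ is central in $\Delta$, all lower central factors of $\Delta$ after the first are images of tensor powers of this module. So $U$ acts nilpotently on $\Delta'$, and a power of $I(U)$ kills $D'\cap A$. Moreover $D/D'$ is a Noetherian $J$-module by (F1), so that
\[
D\cap A=\gen{\Phi^J}\,(D'\cap A)
\]
for a finite set $\Phi$. The centralizer of $\Phi$ is open and contains $F$. By Lemma \ref{core}, an open subgroup centralizes $\Phi^J$. The claim follows.

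Now put $Y=\gen{\iota^G}$ and $Z=Y\cap A^D$. An element $z\in Z$ is a word in finitely many conjugates $\iota^{g_1},\dots,\iota^{g_r}$. So all its values lie in $J_1\cap A$, where $J_1=\gen{J^{g_1},\dots,J^{g_r}}\leq B$. By the claim for $J_1$, a power of some $I(W_n)$ kills $z$. As $W_n$ is finitely generated, $z$ is small. In the same way $(\mathrm U_i)$ shows that $\iota Z$ is small in $Y/Z$. By Corollary \ref{extension}, $\gen{\iota^{W_n}}$ is finitely generated for large $n$. Its intersection with $Z$ is then finitely generated, and so is killed by a power of $I(W_m)$ for large $m$. This proves $(\mathrm U_{i+1})$.

Taking $i$ with $F_i=1$, we find that $\gen{\iota^{W_n}}\leq F^D$ is polycyclic for some $n$. By (F2) the kernel of the action of $W_n$ on this group has polycyclic quotient. This kernel centralizes $D$, so $D$ is polycyclic by ($*$). Hence $J$ is polycyclic.
\end{proof}

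\begin{thm}\label{step}
Suppose that $B_mN$ is locally polycyclic for large $m$. Then $B_m$ is admissible in $W_m$ for some $m$.
\end{thm}

\begin{proof}
Suppose not. Then for every $m$ there is a finite set $S\subseteq B_m$ with $C_{W_m}(S)$ polycyclic; we call such a set $m$-regular. Given a large $m$ and an $m$-regular set $S$, put
\[
P=\gen S,\qquad E=P/(P\cap N),\qquad U_n=C_G\bigl(\gen{S,T_n}\cap N\bigr)\quad(n\geq m).
\]
As $\gen{S,T_n}$ is polycyclic, $U_n$ is an open, finitely generated subgroup of $W_n$. So $(U_n)$ is a base with the same open subgroups as $(W_n)$. The group $P$ normalizes $U_n$ and acts on it through the finitely generated abelian group $E$, with polycyclic fixed subgroup. The action on $B\cap U_n$ is locally finite, and the induced action on $(B\cap U_n)/(N\cap U_n)$ is trivial. By Lemma \ref{lifting}(1) this last group has finite rank. Hence $B_nN/N$ has finite rank for large $n$.

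\medskip\noindent\emph{Claim. The group $N\cap W_n$ has finite Hirsch length for large $n$.}

Otherwise let $j$ be least such that $(N^{(j)}\cap W_n)/(N^{(j+1)}\cap W_n)$ has infinite rank for all $n$. Put $M=N^{(j)}$ and denote images in $G/M$ by bars. For some large $m_0$ the Hirsch length of $\overline{B_n}$ is finite and constant for $n\geq m_0$. By (F4), a finitely generated subgroup of $\overline{B_{m_0}}$ has a subgroup of finite index in each $\overline{B_n}$. It therefore acts with finite orbits on
\[
V=(M/M')\otimes\Q .
\]
Choose a finite set $T\subseteq N\cap W_{m_0}$ with $h(\gen{\overline T})=h(\overline{N\cap W_{m_0}})$, and take $m\geq m_0$ with $T\subseteq T_m$. If $J\leq\overline{B_m}$ is finitely generated, then $J'\cap\gen{\overline T}$ is central in $J$, and has finite index in $J'$ by (F4). A finitely generated group with finite derived subgroup is centre-by-finite, so the second centre of $J$ has finite index. By Baer's theorem $J$ is finite-by-nilpotent.

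Take an $m$-regular set $S$, with $P$ and $U_n$ as above. The groups $H_n=PU_n$ are finitely generated subgroups of $W_m$. Let $V_n$ be the subspace of $V$ spanned by the image of $M\cap H_n$. The $V_n$ form a descending chain of infinite dimensional spaces. We show that $V_n$ is a finitely generated $\Q U_n$-module, which contradicts Proposition \ref{chain}.

By Lemma \ref{lifting}(1), the fixed points of $P$ on $(M\cap U_n)/(M'\cap U_n)$ have finite rank. As $H_n/U_n$ is polycyclic, it follows that $V_n^P$ is finite dimensional. Let $A$ be the quotient of $V_n$ by the $\Q H_n$-submodule generated by $V_n^P$. Since $P$ has finite orbits, it acts semisimply, and $A^P=0$.

Consider the normal subgroup $\Gamma=\overline{B\cap H_n}$ of $\overline{H_n}$. It is the union of an ascending sequence of finitely generated subgroups $J$ containing $\overline P$. For each of these, $A$ is a direct sum of non-trivial irreducible finite dimensional $\Q J$-modules. A nilpotent group has no cohomology with coefficients in a finite dimensional rational module without non-zero fixed vectors \cite{Robinson}, and the same then holds for a finite-by-nilpotent group. As $J$ is of type $\FP_\infty$, we obtain $H^*(J,A)=0$. Hence $H^*(\Gamma,A)=0$ by the Milnor exact sequence, and $H^2(\overline{H_n},A)=0$ by the Lyndon--Hochschild--Serre spectral sequence.

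By the five term exact sequence, the natural map $M\cap H_n\to A$ therefore extends to a derivation $H_n\to A$. The values of this derivation span $A$, and they lie in the submodule generated by its values on a finite generating set. So $A$, and hence $V_n$, is a finitely generated $\Q H_n$-module. Since $H_n=PU_n$ and $P$ has finite orbits, $V_n$ is finitely generated over $\Q U_n$. This proves the claim.

\medskip
Thus $B_m$ has finite Hirsch length for large $m$. Take an $m$-regular set and apply Lemma \ref{lifting}(2) to $B\cap U_m$. It shows that $(B\cap U_m)/(N\cap U_m)$ is finitely generated. So $B_l/(N\cap W_l)$ is finitely generated for some large $l$. By Corollary \ref{extension}, applied to $W_l$ acting on $B_l$, every element of $B_l$ is small.

Finally let $S$ be $l$-regular. Then $\gen{S^{W_n}}$ is polycyclic for some $n\geq l$. By (F2) the kernel of the action of $W_n$ on this group has polycyclic quotient. The kernel lies in $C_{W_l}(S)$, so it is polycyclic too. Hence $W_n$ is polycyclic, a contradiction.
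\end{proof}

\section{Centralizers of elements}

\noindent Let $Q$ be a polycyclic group and $A$ a $\Z Q$-module. We write $Q_a$ for the stabilizer of $a\in A$ and consider the following condition:
\begin{itemize}
\item[(G)] $A$ is a finitely generated $\Z Q_a$-module for every $a\in A$.
\end{itemize}
It is inherited by quotient modules and, by (F1), by submodules. It also persists when $Q$ is replaced by a subgroup of finite index, or by a quotient through which the action factors.

\begin{lemma}\label{trace}
Let $\Lambda$ be a finitely generated commutative $\F_p$-algebra and $S$ a group of automorphisms of $\Lambda$. If $\Lambda$ is finitely generated as an $\F_pS$-module, then $\Lambda$ is finite.
\end{lemma}

\begin{proof}
If $\Lambda$ is infinite it has infinitely many maximal ideals. Each has finite index, and there are only finitely many of any given index. So $S$ has infinitely many orbits of maximal ideals, all finite. Each orbit $\mathcal O$ gives an $S$-invariant linear form
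\[
\lambda\longmapsto\sum_{\mathfrak m\in\mathcal O}\operatorname{Tr}_{(\Lambda/\mathfrak m)/\F_p}(\lambda+\mathfrak m).
\]
These forms are linearly independent, by the Chinese remainder theorem and the surjectivity of the trace. But the invariant linear forms on a finitely generated $\F_pS$-module form a finite dimensional space.
\end{proof}

\begin{lemma}\label{charp}
If $A$ satisfies \textup{(G)} and $pA=0$ for a prime $p$, then $A$ is finite.
\end{lemma}

\begin{proof}
We use induction on $h(Q)$, the case of finite $Q$ being clear. Suppose that $A$ is infinite. As $A$ is Noetherian, we may pass to a quotient in which every non-zero submodule has finite index. Let $B$ be a non-trivial free abelian normal subgroup of $Q$. Let $\mathfrak p$ be maximal among the annihilators in $\F_pB$ of non-zero elements of $A$, say the annihilator of $a$. Then $\mathfrak p$ is prime.

The stabilizer $Q_a$ normalizes $\mathfrak p$. The isomorphism $a\F_pB\cong\F_pB/\mathfrak p$ carries its action on $a\F_pB$ to an action by ring automorphisms. By (G) and (F1) this is a finitely generated $\F_pQ_a$-module. So $\F_pB/\mathfrak p$ is finite by Lemma \ref{trace}, and $B^k$ fixes $a$ for some $k>0$. As $B^k$ is normal in $Q$, it acts trivially on $a\F_pQ$. This is an infinite module for $Q/B^k$ satisfying (G), contrary to the inductive hypothesis.
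\end{proof}

\begin{prop}\label{module}
If $A$ satisfies \textup{(G)}, then $A$ is finitely generated as an abelian group.
\end{prop}

\begin{proof}
Suppose not. Passing to a quotient, we may assume that every proper quotient module of $A$ is finitely generated as a group. Then no non-zero submodule is finitely generated as a group. The torsion submodule has finite exponent, so it is finite by Lemma \ref{charp}, and hence zero.

By a theorem of Hall \cite{Hall}, a finitely generated module over a polycyclic group has a free abelian subgroup $A_0$ such that $A/A_0$ is a $\pi$-torsion group for a finite set of primes $\pi$. For $p\notin\pi$ the group $A_0/pA_0\cong A/pA$ is finite by Lemma \ref{charp}. So $A$ has finite rank.

Choose a non-zero $a\in A$ lying in an irreducible submodule of $A\otimes\Q$. By Mal'cev's theorem an irreducible soluble linear group is abelian-by-finite. So a normal subgroup $Q_1$ of finite index in $Q$ acts on this submodule as an abelian group. Then $Q_1\cap Q_a$ acts trivially on $a\Z Q_1$, which is therefore finitely generated as a group, by (G) and (F1). The same follows for the non-zero submodule $a\Z Q$, a contradiction.
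\end{proof}

\section{The main results}

\begin{thm}\label{main}
Let $G$ be a soluble group with normal subgroups $F\leq R$ such that $F$ is nilpotent, $R/F$ is locally polycyclic and $G/R$ has finite Hirsch length. If $G$ has property \textup{(C)}, then $G$ is polycyclic.
\end{thm}

\begin{proof}
The soluble groups having such normal subgroups form a subgroup closed class. So if the theorem is false, Lemma \ref{critical} provides a critical counterexample $G$. Choose a series $1=G_0\leq\dots\leq G_s=G$ of normal subgroups with abelian factors which passes through $F$ and $R$. We find inductively big centralizers $V_i$ such that $G_i\cap V_i$ is admissible in $V_i$, starting with $V_0=G$.

Given $V_i$, we apply Section 4 to the critical group $V_i$, with $N=G_i\cap V_i$ and $B=G_{i+1}\cap V_i$. If $G_{i+1}\leq F$, then $B$ is nilpotent and so locally polycyclic. If $F\leq G_i\leq G_{i+1}\leq R$, then $B$ is locally polycyclic by Proposition \ref{locpoly}. If $R\leq G_i$, then $B/N$ has finite rank and Lemma \ref{finiterank} applies. In each case Theorem \ref{step} gives $V_{i+1}$.

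In the end $V_s$ is admissible in itself, hence locally polycyclic. It is also finitely generated and not polycyclic, a contradiction.
\end{proof}

\begin{cor}\label{classes}
A soluble group with property \textup{(C)} is polycyclic in each of the following cases:
\begin{enumerate}
\item it has finite Hirsch length;
\item it has derived length at most three;
\item it is metanilpotent-by-polycyclic;
\item it is (locally nilpotent)-by-polycyclic.
\end{enumerate}
\end{cor}

\begin{proof}
In case (2) take $F=G''$ and $R=G'$, noting that $G$ is finitely generated. The other cases are immediate.
\end{proof}

\noindent Under a stronger condition on centralizers no restriction on the soluble group is needed.

\begin{thm}
Let $G$ be a soluble group in which the centralizer of every finite subset satisfies the maximal condition on normal subgroups. Then $G$ is polycyclic.
\end{thm}

\begin{proof}
A soluble group with the maximal condition on normal subgroups is finitely generated, so $G$ is countable. Suppose that $G$ is not polycyclic, and let $D$ be the last non-polycyclic term of its derived series. Write $D$ as an ascending union of finite sets $T_n$, and take the base $W_n=C_G(T_n)$. The images of the groups $D\cap W_n$ in $D/D'$ form a descending chain of finitely generated $W_n$-modules. By Proposition \ref{chain} some $D\cap W_n$ is polycyclic. But $D\cap W_n$ contains the centralizer in $D$ of the polycyclic normal subgroup $\gen{T_n}D'$. So $D$ is polycyclic by (F2), a contradiction.
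\end{proof}

\noindent We turn to centralizers of single elements.

\begin{thm}\label{mainAP}
Let $A$ be an abelian normal subgroup of $G$ with $G/A$ polycyclic-by-finite. If $C_G(a)$ is finitely generated for every $a\in A$, then $G$ is polycyclic-by-finite.
\end{thm}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $Q=G/A$ is polycyclic. For $a\in A$ we have $C_G(a)/A=Q_a$, so (F1) shows that $A$ satisfies (G). Now apply Proposition \ref{module}.
\end{proof}

\begin{thm}\label{mainNA}
Let $N$ be a nilpotent normal subgroup of $G$ with $G/N$ abelian-by-finite. If $C_G(x)$ is finitely generated for every $x\in N$, then $G$ is polycyclic-by-finite. In particular, a soluble linear group in which every element has a finitely generated centralizer is polycyclic.
\end{thm}

\begin{proof}
We may assume that $Q=G/N$ is abelian. Then $M=N/N'$ is a finitely generated $\Z Q$-module. As in the proof of \cite[Theorem 3.3]{KMN}, for each minimal associated prime of $M$ choose an element with that annihilator, and let $m$ be their sum. The annihilator of $m$ is the radical of the annihilator of $M$. So $Q_m$ acts nilpotently on $M$, and its preimage in $G$ is nilpotent by (F3).

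Let $x\in N$ map to $m$. Then $C_G(x)$ is finitely generated and nilpotent, so $C_N(x)$ is polycyclic. Let $(Z_i)$ be the upper central series of $N$, and suppose that $Z_i$ is polycyclic. For $0\leq j\leq i$ put $C_j=\{z\in Z_{i+1}:[z,x]\in Z_j\}$. Commutation with $x$ embeds $C_j/C_{j-1}$ in $Z_j/Z_{j-1}$, while $C_0\leq C_N(x)$ and $C_i=Z_{i+1}$. So $Z_{i+1}$ is polycyclic, and by induction so is $N$. The last assertion follows because soluble linear groups are nilpotent-by-abelian-by-finite.
\end{proof}

\begin{remark}\label{gap}
The hypothesis on $F$ and $R$ in Theorem \ref{main} serves only to verify the assumption of Theorem \ref{step}. By Lemma \ref{finiterank}, Question \ref{question} would have a positive answer in general if $B$ were locally polycyclic whenever all the groups $B_nN/N$ have infinite rank. We have proved this only under the assumption of Proposition \ref{locpoly}. The version of the question for centralizers of single elements, raised in \cite{KMN}, also remains open for general soluble groups.
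\end{remark}

\noindent Property (C) passes to subgroups of finite index, so Theorem \ref{main} and Corollary \ref{classes} have evident virtually soluble versions. They do not extend to elementary amenable groups.

\begin{remark}\label{houghton}
Let $H$ be Houghton's group of all permutations of $\Z$ which agree with a translation outside a finite set. It is finitely generated, (locally finite)-by-cyclic and not polycyclic-by-finite. Let $S\subseteq H$ be finite. If all elements of $S$ have finite support, then the pointwise stabilizer of the union of their supports is isomorphic to $H$ and has finite index in $C_H(S)$. Otherwise some $g\in S$ has only finitely many orbits, and its centralizer in the full symmetric group is finitely generated and abelian-by-finite. Thus $H$ has property (C).
\end{remark}

\end{document}
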